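\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\mf}{\mathfrak}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
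\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Div}{div}

\title[Nonlinear primitive Lie superalgebras]{Homogeneous primitive supermanifolds\\ and nonlinear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional complex Lie superalgebra $L$, with a maximal subalgebra $L_0$ containing no nonzero ideal, is nonlinear primitive when $L_0$ does not act faithfully on $L/L_0$. We classify these pairs, assuming neither a grading nor the irreducibility of $L/L_0$. This extends Ochiai's theorem to complex homogeneous supermanifolds. If the socle $\fs$ of $L$ is simple, the answer is an explicit list, in which non-parabolic stabilizers occur precisely for $\fs=\mf{psl}(m|m)$, $\mf{psq}(m)$, $\widetilde S(m)$ and $H(m)$. All other pairs arise from two constructions over a purely odd supermanifold. In particular we obtain all filtered deformations of the graded Lie superalgebras of depth one classified by Alekseevsky and Santi.
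\end{abstract}

\maketitle

\section{Introduction}

Let a connected Lie group $G$ act transitively and effectively on $M=G/H$. The action is \emph{primitive} if $\mathrm{Lie}(H)$ is a maximal subalgebra of $\mathrm{Lie}(G)$, and \emph{irreducible} if $\mathrm{Lie}(H)$ acts irreducibly on the tangent space at the base point. It is \emph{nonlinear} if some nonzero fundamental vector field vanishes there to second order. S.~Kobayashi and T.~Nagano \cite{KN} determined the nonlinear irreducible actions, and T.~Ochiai \cite{O} the nonlinear primitive ones. Over $\C$ the group $G$ is simple and $H$ is a maximal parabolic subgroup. So the stabilizer is always the nonnegative part of a $\Z$-grading.

For a homogeneous supermanifold these notions become properties of a pair $(L,L_0)$ of Lie superalgebras. D.~V.~Alekseevsky and A.~Santi \cite{AS} showed that a nonlinear primitive $L$ is semisimple, with socle $\fs\otimes\La(n)$ for a simple $\fs$ and a Grassmann algebra $\La(n)$. They classified the pairs under two further hypotheses: $L/L_0$ is irreducible, and $L$ is $\Z$-graded with nonnegative part $L_0$. They left open both the filtered deformations of their algebras and the general classification of nonlinear primitive pairs.

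In this paper both hypotheses are removed. We write $\fd=\der(\fs)$, $\La=\La(n)$ and $W=\der(\La)$. A subalgebra $K$ of $\der(\fs\otimes\La)=(\fd\otimes\La)\rtimes W$ is \emph{admissible} if its $W$-components span the tangent space of $\C^{0|n}$ at the origin. The elements of $K$ whose $W$-component vanishes at the origin act on $\fs$; their image $K(0)\subset\fd$ is the \emph{fibre} of $K$. The main results, Theorems \ref{simple} and \ref{general}, combine as follows.

\begin{theorem}\label{main}
The nonlinear primitive pairs with a simple socle $\fs$ are, up to isomorphism, the pairs
\[
\fs\subset L\subset\fs+\fp,\qquad L_0=L\cap\fp,
\]
where $\fp\subset\fd$ is listed in Table \ref{list}.

The nonlinear primitive pairs with socle $S=\fs\otimes\La(n)$, $n>0$, are, up to isomorphism, the following ones, where $L\supset S$ is admissible.
\begin{itemize}
\item[(I)] There is a nonlinear primitive pair $(\fa,\fa_0)$ with socle $\fs$ such that
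\[
L\subset(\fa\otimes\La)\rtimes W,\qquad L(0)=\fa,\qquad L_0=L\cap\big((\fa_0\otimes\La)\rtimes W\big),
\]
and $L\cap(\fa_1\otimes\La)\neq0$, where $\fa_1$ is the kernel of $\fa_0$ on $\fa/\fa_0$. The last condition is automatic unless $\fa=\mf{pq}(m)$.
\item[(II)] The simple superalgebra $\fs$ is arbitrary, $\La=\La(n-1)\otimes\La(\theta)$ for an odd generator $\theta$, and
\[
S+\C\partial_\theta\subset L\subset S+\fq,\qquad L_0=L\cap\fq,
\]
where $\fq=\fd\otimes\La(n-1)+W(n-1)+\La\partial_\theta$.
\end{itemize}
A pair of type (I) is irreducible if and only if $(\fa,\fa_0)$ is. Every pair of type (II) is irreducible.
\end{theorem}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{3.0cm}|>{\raggedright\arraybackslash}p{4.9cm}|>{\raggedright\arraybackslash}p{2.8cm}|}
\hline
& $\fs$ & $\fp$ & irreducible\\
\hline\hline
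1 & Lie algebra, $\mf{ag}(2)$, $\mf{ab}(3)$, $\mf{osp}(4|2;\alpha)$ & parabolic subalgebra of one simple root $\beta$, for any simple system & iff $\beta$ has Dynkin mark $1$\\
\hline
2 & $\mf{osp}(m|2k)$ & stabilizer of an isotropic $U\ne0$, $\dim U^\perp/U\ne(2|0)$ & iff $U=U^\perp$ or $\dim U=(1|0)$\\
\hline
3 & $\mf{spe}(m)$ & stabilizer of an isotropic $U\ne0$, $\dim U^\perp/U\ne(1|1)$, $\dim U\ne(0|1)$ & iff $U=U^\perp$ or $\dim U=(1|0)$\\
\hline
4 & $\mf{psl}(m|k)$, $\mf{psq}(m)$ & stabilizer of a subspace $U\ne 0,V$ & always\\
\hline
5 & $W(m)$, $S(m)$, $\widetilde S(m)$ & stabilizer of the ideal $(\xi_1,\dots,\xi_r)$, $1\le r\le m$ & always\\
\hline
6 & $W(m)$, $S(m)$ & normalizer of $\La(m)\partial_{\xi_1}$ & always\\
\hline
7 & $H(m)$ & stabilizer of an ideal $J_{b,c}\neq0$, $c\neq1,2$ & iff $bc=0$\\
\hline
8 & $\mf{psl}(m|m)$, $\mf{psq}(m)$, $H(m)$ & normalizer of $\C x$ for an acyclic element $x\in L$ & iff $[x,x]\ne0$, or $\fs=\mf{psl}(m|m)$ and $\operatorname{sdim}xV\neq0$\\
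\hline
9 & $\mf{psl}(2|2)$ & $\fp_1,\dots,\fp_4$; also $\fp_5$ if $L=\fd$ & except for $\fp_5$\\
\hline
\end{tabular}
\medskip
\caption{Nonlinear primitive pairs with a simple socle.}\label{list}
\end{table}

In the table $V$ is the standard module and $U\subset V$. For $\mf{psq}(m)$ the subspace $U$ is stable under the defining odd involution. Rows 4 and 8 exclude $\mf{psl}(2|2)$. Acyclic elements, the subalgebras $\fp_i$ and the ideals $J_{b,c}$ are described in \S\ref{acyclic}, \S\ref{psl22} and \S\ref{cartan}. We call a pair \emph{parabolic} if $L_0$ is the nonnegative part of a $\Z$-grading of $L$.

\begin{corollary}\label{cor}
Let $\fs$ be simple. All nonlinear primitive pairs with socle $\fs$ are parabolic if and only if $\fs$ is none of $\mf{psl}(m|m)$, $\mf{psq}(m)$, $\widetilde S(m)$, $H(m)$. Among the nontrivial filtered deformations of the graded Lie superalgebras of \cite{AS}, those with a simple socle are exactly the pairs of Table \ref{deform}.
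\end{corollary}

Many entries of Table \ref{list} are known as maximal subalgebras. I.~Shchepochkina \cite{Sh} classified the irreducible non-simple maximal subalgebras of the classical linear superalgebras. The matrix cases of row 8, with their maximality, appear in her Tables 1 and 3; for the reducible ones she refers to work of Zharov, Zolotarev and Onishchik. Maximal \emph{graded} subalgebras of vectorial superalgebras are the subject of D.~Leites and I.~Shchepochkina \cite{LS}, and the exceptional superalgebras are studied by D.~Leites and O.~Lozhechnyk \cite{LL}. N.~Cantarini and V.~Kac \cite{CK} classified the infinite-dimensional linearly compact primitive pairs. Their reduction to a simple socle is the model for type (I), and their use of invariant ideals is the model for rows 5 and 7. The contribution here is the complete determination of the finite-dimensional nonlinear pairs, with no grading assumed. Our proofs do not use these earlier lists.

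Section \ref{sec2} collects definitions and three lemmas on vector fields. Section \ref{sec3} treats simple socles, one family at a time. Section \ref{sec4} reduces the general case to that one.

\subsubsection*{Notations}
All spaces are complex and finite-dimensional. Subspaces, subalgebras and ideals are $\Z_2$-graded, and $\operatorname{sdim}V=\dim V_\ev-\dim V_\od$. Upper indices refer to $\Z$-gradings and lower indices to filtrations. The maximal ideal of $\La$ is $\La^+$. For $t\in M\otimes\La$ we write $t(0)\in M$ for its class modulo $\La^+$, and the \emph{order} of $t$ is the lowest degree of its terms.

Simple Lie superalgebras are named as in \cite{AS}, and $\mf{psl}(m|k)$ means $\mf{sl}(m|k)$ if $m\neq k$. Unless stated otherwise, $m\ge3$ for $\mf{spe}(m)$, $\mf{psq}(m)$ and $W(m)$; $m\geq4$ for $S(m)$ and $\widetilde S(m)$, with $m$ even for the latter; and $m\ge5$ for $H(m)$.

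\section{Nonlinear primitive Lie superalgebras}\label{sec2}

\subsection{Preliminary definitions and results}\label{prelim}
Let $L_0$ be a proper subalgebra of $L$ containing no nonzero ideal of $L$. Put
\begin{equation}\label{filt}
L_{-1}=L,\qquad L_{p+1}=\{z\in L_p\mid [z,L]\subset L_p\}\quad(p\ge0).
\end{equation}
Then $[L_p,L_q]\subset L_{p+q}$, and $L_p=0$ for large $p$. The pair is \emph{primitive} if $L_0$ is maximal, \emph{irreducible} if the $L_0$-module $L/L_0$ is irreducible, and \emph{nonlinear} if $L_1\neq0$. Irreducible pairs are primitive.

For a nonlinear primitive pair, $I$ will always denote \emph{the last nonzero term of} \eqref{filt}. It is an abelian ideal of $L_0$, and
\[
I\subset L_1,\qquad [L_1,I]=0,\qquad [I,L]\subset L_0 .
\]
The elements of $L_1$ act nilpotently on $L$. By maximality, $L_0$ is the normalizer in $L$ of each of its nonzero ideals.

\begin{theorem}\label{kac}
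Let $S=\fs\otimes\La$ with $\fs$ simple.
\begin{itemize}
\item[(i)] \cite{K,Ch} One has $\der(S)=(\fd\otimes\La)\rtimes W$. An admissible subalgebra of $\der(S)$ containing $S$ is semisimple, and $S$ is its only minimal ideal.
\item[(ii)] \cite[Prop.~2.8]{AS} In every nonlinear primitive pair, $L$ is such an algebra, for a unique $\fs$ and $n$.
\end{itemize}
\end{theorem}

In (ii) maximality gives $L=S+L_0$, so $L_0$ is admissible too.

The nonlinear irreducible pairs are precisely the filtered deformations of the graded algebras classified in \cite{AS}, the graded algebra being $\fg=\gr L$. The socle of $\fg$ is graded and supplements $\fg^{\ge0}$, so it is the ideal generated by $\fg^{-1}$.

Such a deformation is trivial if and only if the pair is parabolic. Indeed, if $L_0=L^{\geq0}$, irreducibility puts the negative part in a single degree $-d$. A nonzero component of least degree not divisible by $d$ would commute with $L^{-d}$ and generate an ideal inside $L_0$. Hence the grading can be rescaled to depth one.

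Nonlinearity passes to larger subalgebras, which will shorten the proofs of maximality.

\begin{lemma}\label{up}
Let $L$ be as in Theorem \ref{kac}(i) and let $K$ be a proper subalgebra with $K+S=L$. Suppose that $0\ne z\in K$ and $[z,S]\subset K$. Then for every maximal subalgebra $M\supset K$ the pair $(L,M)$ is nonlinear primitive, and $z\in M_1$.
\end{lemma}

\begin{proof}
$M$ does not contain $S$, hence contains no nonzero ideal, and $[z,L]\subset K\subset M$.
\end{proof}

\subsection{Vector fields on a purely odd supermanifold}
Let $\pi$ denote the projection onto $W$. An ideal $J\subset\La$ is a \emph{coordinate ideal} if it is generated by part of a system of odd generators, or equivalently if $\La/J$ is a Grassmann algebra.

\begin{lemma}\label{value}
Let $K\subset(\mf{gl}(M)\otimes\La)\rtimes W$ be admissible. If $T\subset M\otimes\La$ is a nonzero $K$-stable subspace, then $T(0)\ne0$. In particular, a nonzero ideal of an admissible subalgebra of $W$ contains an odd field which does not vanish at the origin.
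\end{lemma}

\begin{proof}
If $0\neq t\in T$ has order $d>0$, some $\partial_{\xi_i}$ does not kill its lowest component. An element $y\in K$ with $\pi(y)(0)=\partial_{\xi_i}$ sends $t$ to an element of order $d-1$. For the last claim write $W=\C^{0|n}\otimes\La$.
\end{proof}

The next lemma is a purely odd form of the realization theorem of Guillemin--Sternberg and Blattner \cite{GS,Bl}. Part (i) is also a case of \cite[Thm.~1.1]{CK}.

\begin{lemma}\label{straight}
\begin{itemize}
\item[(i)] A non-admissible subalgebra $K\subset W$ preserves a nonzero coordinate ideal $J$ and acts admissibly on $\La/J$.
\item[(ii)] An admissible $K\subset\der(S)$ can be conjugated into $(K(0)\otimes\La)\rtimes W$ by an automorphism of $S$ which does not change its fibre.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=\La$ in (i) and $R=S$ in (ii). Let $K^o=\{y\in K\mid\pi(y)(0)=0\}$ and choose an odd basis $y_1,\dots,y_r$ of a complement. With $\Gamma$ the Grassmann algebra on new generators $\theta_1,\dots,\theta_r$, set
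\[
g=(1+\theta_1y_1)\cdots(1+\theta_ry_r)\in\Gamma\otimes U(K).
\]
Each factor is the exponential of an even element of $\Gamma^+\otimes K$. So $g$ normalizes $\Gamma\otimes K$ and acts on $\Gamma\otimes R$ as an automorphism. Evaluating the factor $R$ at the origin gives a homomorphism
\[
\Phi:R\to\Gamma\otimes R(0),\qquad \Phi(u)=(gu)(0)=u(0)+\textstyle\sum_i\theta_i\,(y_iu)(0)+\cdots .
\]

Since $y_i(1-\theta_iy_i)=y_i+\frac12\theta_i[y_i,y_i]$, the element $(\partial_{\theta_i}g)g^{-1}$ lies in $\Gamma\otimes K$, and it equals $y_i$ modulo $\Gamma^+$. These $r$ elements and $K^o$ therefore span $\Gamma\otimes K$ over $\Gamma$. Expanding $gyg^{-1}$ for $y\in K$, we get $gy=ag+X(g)$ with $a\in\Gamma\otimes K^o$ and $X\in\der(\Gamma)$. Hence
\[
\Phi(yu)=(\bar a+X)\Phi(u),
\]
where $\bar a$ is the operator induced by $a$ on $\Gamma\otimes R(0)$. In particular $\ker\Phi$ is $K$-stable.

In (i) the $y_i$ are independent at the origin. Thus $\Phi$ is onto $\Gamma$ and $K$ acts admissibly on $\Gamma$. As $r<n$, we can take $J=\ker\Phi$. In (ii) we have $r=n$, and $\ker\Phi=0$ by Lemma \ref{value}. So $\Phi$ is an isomorphism which induces the identity on $\fs$.
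\end{proof}

\begin{lemma}\label{flow}
Let $x$ be an odd element of $W$, or of $\der(S)$, with $[x,x]=0$ and $\pi(x)(0)\ne0$. Up to an automorphism of $\La$, respectively of $S$, we have $\La=\La(n-1)\otimes\La(\theta)$ and $x=\partial_\theta$.
\end{lemma}

\begin{proof}
Choose an odd $\xi\in\La$ with $h=\pi(x)\xi$ invertible and put $\theta=h^{-1}\xi$. Then $\pi(x)\theta=1$, so $u=x(\theta u)+\theta x(u)$ for all $u$ in $R=\La$ or $S$. Hence $R=\ker x\oplus\theta\ker x$, and $\ker x\simeq R/\theta R$ is isomorphic to $\La(n-1)$ or $\fs\otimes\La(n-1)$.
\end{proof}

\section{Pairs with a simple socle}\label{sec3}

\subsection{Preliminary results}
We use Kac's classification of the simple Lie superalgebras and of their derivations \cite{K}, recalled in \cite[\S3.5]{AS}. We also use two general facts from \cite{K}. A Lie superalgebra is solvable if its even part is. A Lie superalgebra of operators on a nonzero space, whose even elements are nilpotent, annihilates a nonzero vector (Engel's theorem).

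Let $\fp\subset\fd$ be a subalgebra not containing $\fs$. A pair is \emph{defined by} $\fp$ if
\[
\fs\subset L\subset\fs+\fp,\qquad L_0=L\cap\fp .
\]
In this case $L/L_0\simeq\fs/(\fs\cap\fp)$. A primitive pair with socle $\fs$ is defined by $\fp$ as soon as $L_0\subset\fp$. Pairs are considered up to automorphisms of $\fs$.

\begin{lemma}\label{depth}
If $\fp=\fd^{\geq0}$ for a grading of $\fs$ of depth one, then every pair defined by $\fp$ is nonlinear, irreducible and parabolic.
\end{lemma}

\begin{proof}
By \cite[Lemma~3.10]{AS}, $\fs^{-1}$ is an irreducible $\fs^0$-module and $\fs^1\ne0$. Clearly $\fs^1\subset L_1$.

The algebra $L$ is graded except possibly when $\dim\fd/\fs>1$, that is, for $H(m)$ and $\mf{psl}(2|2)$. There $(\fs+\fp)/\fs$ either lies in degree zero or has a basis $t,e$ with $\deg t=0<\deg e$ and $[t,e]=e$. Its non-graded subalgebras are lines $\C(t+\mu e)$ with $e$ even. The automorphism $\exp(\mu\ad e)$ preserves $\fp$ and moves such a line to $\C t$.
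\end{proof}

\subsection{Lie algebras and exceptional superalgebras}
Let $\fs$ be as in row 1. Then $\fd=\fs$, the algebra $\fs_\ev$ is semisimple, and $\fs$ has a nondegenerate even invariant form. Root spaces are one-dimensional, and $[\fs_\beta,\fs_\gamma]=\fs_{\beta+\gamma}$ whenever $\beta,\gamma,\beta+\gamma$ are roots \cite[\S2.5]{K}.

The squared lengths of the even roots have positive ratios for a Lie algebra. For $\mf{ag}(2)$, $\mf{ab}(3)$ and $\mf{osp}(4|2;\alpha)$, $\alpha\ne0,-1$, their ratios are
\[
1:3:-4,\qquad 1:2:-3,\qquad 1:\alpha:-1-\alpha .
\]
In every case \emph{no two even roots have opposite squared lengths}.

For a root $\beta$ of a simple system, let $\fp_\beta$ be the nonnegative part of the grading in which $\beta$ has degree $1$ and the other simple roots have degree $0$.

\begin{proposition}\label{exc}
The nonlinear primitive pairs with socle $\fs$ are the pairs $(\fs,\fp_\beta)$. Such a pair is irreducible if and only if $\beta$ has Dynkin mark $1$.
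\end{proposition}

\begin{proof}
Let $(\fs,L_0)$ be nonlinear primitive and put $P=L_0^\perp\ne0$. From $([L_1,P],\fs)=(P,[L_1,\fs])=0$ we see that $P$ centralizes $L_1$. Hence $P\subset L_0$, and $P$ is an ideal of $L_0$.

\smallskip\noindent(\emph{$P$ is solvable})
Let $\mf r$ be minimal among the parabolic subalgebras of $\fs_\ev$, proper or not, which contain $(L_0)_\ev$. Its nilradical $\mf r^\perp$ lies in $P_\ev$. In the Levi quotient $\fl=\mf r/\mf r^\perp$ the image $\fq$ of $(L_0)_\ev$ lies in no proper parabolic subalgebra, and the image of $P_\ev$ is $\fq^\perp$.

By Morozov's theorem \cite[Ch.~VIII, \S10]{Bo}, a maximal subalgebra of a semisimple Lie algebra is parabolic or semisimple. By induction, a subalgebra lying in no proper parabolic subalgebra is semisimple. Applying this to the projection of $\fq$ to $[\fl,\fl]$, we find that $\fq$ is reductive.

If $P$ is not solvable, then $\fq^\perp$ contains a simple ideal $\fk$ of $\fq$. Since $\fl/\fq\simeq(\fq^\perp)^*$, the $\fk$-module $\fl$ is the sum of two adjoint modules and a trivial module. Being isotropic, $\fk$ projects nontrivially to at least two simple factors of $\fl$, and each of these contains an adjoint module. So there are exactly two. In each of them the image of $\fk$ is an ideal, hence the whole factor. The forms induced on $\fk$ by the two factors are opposite. This gives two even roots with opposite squared lengths, a contradiction.

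\smallskip\noindent(\emph{$L_0$ contains a Cartan subalgebra})
As $[P,P]\ne P$, the $L_0$-module $N=[P,P]^\perp$ strictly contains $L_0$, and so generates $\fs$. By invariance $[P,N]\subset L_0$. Following Weisfeiler \cite{We}, put
\[
N_{-1}=N,\qquad N_0=L_0,\qquad N_{i+1}=\{z\in N_i\mid[z,N]\subset N_i\}\quad(i\geq0).
\]
The intersection of these spaces is a proper ideal of $\fs$, hence zero, and $[N_1,N_i]\subset N_{i+1}$. Since $P\subset N_1$, every element of $P_\ev$ is nilpotent on $N$, and therefore on $\fs$. Thus $P_\ev$ lies in the nilradical of a Borel subalgebra of $\fs_\ev$. Taking orthogonals, $L_0$ contains this Borel subalgebra.

\smallskip\noindent(\emph{Roots})
Let $\Theta$ be the set of roots of $L_0$ in the root system $\Delta$. It is closed, and $P\subset L_0$ means $\Theta\cup-\Theta=\Delta$. Choose a positive system $\Delta^+$ with $|\Delta^+\cap\Theta|$ maximal. If a simple root $\beta$ were not in $\Theta$, changing the sign of the positive multiples of $\beta$ would give a positive system with a larger intersection. Hence $\Delta^+\subset\Theta$.

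Suppose that $-\gamma\in\Theta$ with $\gamma$ positive and not simple. Write $\gamma=\beta+\gamma'$ with $\beta$ simple and $\gamma'\in\Delta^+$. Closedness gives $-\beta,-\gamma'\in\Theta$. By induction on the height, $\Theta$ is generated by $\Delta^+$ and the negatives of some simple roots. So $L_0=\fp_\beta$ for some $\beta$.

\smallskip
The last argument also shows that each $\fp_\beta$ is maximal. The depth and the height of its grading both equal the Dynkin mark $d$ of $\beta$, so $0\ne\fs^d\subset L_1$. If $d=1$ the pair is irreducible by Lemma \ref{depth}. If $d>1$ then $\fs^{\ge-1}/\fp_\beta$ is a proper submodule.
\end{proof}

\subsection{Orthosymplectic and periplectic superalgebras}
Here $\fd=\mf{osp}(V)$ or $\mf{pe}(V)$ is the algebra of a nondegenerate even or odd form on $V$. In the first case the form is symmetric on $V_\ev$. In the second, the parity of $V$ is chosen so that $\fd_\od=S^2V_\ev\oplus\La^2V_\od$.

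For a totally isotropic $U\neq0$ write $V=U\oplus V'\oplus U^-$, with $U^-$ isotropic and $V'=(U+U^-)^\perp$. Give the summands the degrees $1,0,-1$. Then $\fd=\fd^{-2}\oplus\dots\oplus\fd^2$, the stabilizer of $U$ is $\fd^{\ge0}$, and restriction identifies $\fd^1$ with $\operatorname{Hom}(U^-,V')$. The spaces $\fd^{\pm2}$ are both nonzero, with two exceptions:
\begin{itemize}
\item if $\dim U=(1|0)$, then $\fd^{-2}=0$;
\item if $\dim U=(0|1)$ and the form is odd, then $\fd^2=0$ and $\fd^{-2}\neq0$.
\end{itemize}

\begin{proposition}\label{forms}
The nonlinear primitive pairs with socle $\mf{osp}(V)$ or $\mf{spe}(V)$, and the irreducible ones among them, are given by rows 2 and 3.
\end{proposition}

\begin{proof}
The semisimple part of an even element of $L_1$ lies in $\fd$ and centralizes $\fs$, so it vanishes. By Engel's theorem $U=L_1V\cap V^{L_1}$ is nonzero. It is $L_0$-stable, and it is isotropic because $V^{L_1}=(L_1V)^\perp$. So the pair is defined by the stabilizer of $U$.

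If $V'$ has dimension $(2|0)$ in the even case, or $(1|1)$ in the odd case, this stabilizer preserves an isotropic line of $U^\perp/U$. We then replace $U$ by the preimage of that line, so these dimensions may be excluded. If $V'=0$ or $\dim U=(1|0)$, Lemma \ref{depth} applies, after halving the degrees in the first case.

In the remaining cases $\fs^0$ projects onto $\mf{gl}(U)$, and onto $\mf{osp}(V')$ or $\mf{pe}(V')$. Hence $U$, $V'$ and $U^-$ are irreducible $\fs^0$-modules.

Suppose first that $\fd^2=0$, so that $U$ is an odd line and the form is odd. The ideal $L_1$ is graded, and its component of degree zero vanishes by Engel's theorem. For nonzero $z\in\fd^1$ and $w\in\fd^{-2}$ we have $[z,w]U=zU^-\ne0$. Thus $L_1=0$, and this case does not occur.

Suppose that $\fd^2\neq0$. Then $[\fd^2,L]\subset L_0$. By Lemma \ref{up} and the first paragraph, any maximal subalgebra containing $L_0$ is the stabilizer of an isotropic $U_1\neq0$. If $U_1\not\subset U^\perp$, then $\fd^1U_1\subset U_1\cap U^\perp$ maps onto $U^\perp/U$, which contradicts isotropy. So $U_1\subset U^\perp$, and the irreducibility of $V'$ and $U$ gives $U_1=U$. Hence $L_0$ is maximal. The pair is reducible, since $\fd^{-1}$ and $\fd^{-2}$ are nonzero.
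\end{proof}

\subsection{Acyclic elements}\label{acyclic}
Three series can be handled together. Let $A$ be one of the following associative superalgebras, with a Lie bracket obeying the Leibniz rule:
\begin{itemize}
\item $M(m|k)=\operatorname{End}V$ with the supercommutator, where $m,k\ge1$ and $(m,k)\ne(1,1),(2,2)$;
\item $Q(m)\subset M(m|m)$, the supercommutant of an odd involution of $V$, where $m\ge3$;
\item $\Po(m)$, that is $\La(m)$ with the Poisson bracket $[\xi_i,\xi_j]=\delta_{ij}$, where $m\geq5$.
\end{itemize}
The space $A'=[A,A]$ has codimension one. Its image in $A/\C$ is $\fs=\mf{psl}(m|k)$, $\mf{psq}(m)$ or $H(m)$. In the first two cases $\fd=A/\C$. In the third, $f\mapsto[f,\cdot\,]$ embeds $A/\C$ in $W(m)$, and $\fd=A/\C+\C E$ with $E$ the Euler field.

We use the same letter for an element of $A$ and its class. We always have $L_1\subset A/\C$: if an even element has a nonzero $E$-component, its linear part has nonzero trace, so it is not nilpotent.

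\begin{definition}
An odd $x\in A$ is \emph{acyclic} if $[x,x]\in\C$ and $1\in[x,A]$, with brackets taken in $A$.
\end{definition}

If $[x,x]\in\C$, it suffices that $[x,g]$ be invertible for some odd $g$. Indeed $[x,[x,g]]=0$, so $[x,[x,g]^{-1}g]=1$. The next lemma also holds for any Grassmann algebra with an even Poisson bracket.

\begin{lemma}\label{split}
Let $x$ be acyclic. After rescaling $x$, one of the following holds:
\begin{itemize}
\item[(a)] $[x,x]=1$ and $A=B\oplus xB$, where $B$ is the centralizer of $x$;
\item[(b)] $[x,x]=0$, there is an odd $y$ with $[x,y]=1$ and $[y,y]=0$, and $A=B\oplus xB\oplus yB\oplus xyB$, where $B$ is the centralizer of $x$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivation $D=[x,\cdot\,]$ has square zero. If $Dg=1$ with $g$ odd, then $u=D(gu)+gDu$ for all $u$, so $A=\ker D\oplus g\ker D$. This gives (a). In case (b), $h=[g,g]$ has zero bracket with $x$ and $g$, and $y=g-\frac12hx$ satisfies the stated relations. Now apply the same decomposition to $[y,\cdot\,]$ acting on $\ker D$.
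\end{proof}

In the Poisson case, if $f$ is odd and $[f,f]$ is invertible, then
\begin{equation}\label{unit}
\zeta=[f,f]^{-1/2}f\quad\text{satisfies}\quad[\zeta,\zeta]=1 .
\end{equation}
By induction on (a), every Grassmann algebra with a nondegenerate even Poisson bracket is some $\Po(k)$. This applies to $B\simeq A/(x)$ or $A/(x,y)$, so we may take $x$ and $y$ to be linear coordinates.

In the matrix cases $1\in A'$ forces $\operatorname{sdim}V=0$. Moreover $A=Q(1)\otimes B$ or $M(1|1)\otimes B$, so $B$ is a simple associative superalgebra. Counting dimensions, we obtain:
\[
\begin{array}{c|ccc}
A& M(m|m)& Q(m)&\Po(m)\\ \hline
B\text{ in case (a)}& Q(m)& M(k|m-k)&\Po(m-1)\\
B\text{ in case (b)}& M(k|m-k)& Q(m/2)&\Po(m-2)
\end{array}
\]
Here $0\le k\le m$, and $\dim xV=(k|m-k)$ in the lower left entry. Concretely, an odd matrix $x$ is acyclic when $x^2$ is a nonzero scalar or $\ker x=xV$.

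Let $\fb$ be the image of $B'=[B,B]$ in $B/\C$. We read off three facts from the list.
\begin{itemize}
\item[(B1)] $B'$ has codimension one in $B$, the algebra $B/\C$ is semisimple, and $\fb$ is not solvable.
\item[(B2)] $1\notin B'$ if and only if $B=M(k|m-k)$ with $2k\ne m$.
\item[(B3)] In case (a), and also if $1\notin B'$, the algebra $\fb$ is simple and has zero centralizer in $B/\C$.
\end{itemize}
For (B1), note that $Q(2)/\C\simeq\Po(3)/\C\simeq(\mf{sl}(2)\otimes\La(1))\rtimes\C\partial_\xi$. By codimension, $A'=B+xB'$ in case (a) and $A'=B+xB+yB+xyB'$ in case (b). Therefore
\begin{equation}\label{image}
[x,A']=B'\ \text{ in case (a)},\qquad [x,A']=B+xB'\ \text{ in case (b)}.
\end{equation}
In case (b) we grade $A$ by $\deg x=1$, $\deg y=-1$, $\deg B=0$. Then $\fd^{\geq0}$ is the stabilizer of the subspace $xV$, or of the ideal $(x)$.

\begin{lemma}\label{key}
Let $x$ be acyclic and let $K\subset\fd$ be a subalgebra containing $[x,\fs]$. Let $N\subset A/\C$ be an abelian ideal of $K$ containing $x$. Then either $N=\C x$, or we are in case (b) and $K\subset\fd^{\ge0}$.
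\end{lemma}

\begin{proof}
Let $\widetilde N\subset A$ be the preimage of $N$, so that $[x,\widetilde N]\subset\C$. In case (a) this gives $\widetilde N=(\widetilde N\cap B)+\C x$. The abelian algebra $(\widetilde N\cap B)/\C$ is normalized by $\fb$, and it vanishes by (B3).

In case (b) we get $\widetilde N\subset B+xB+\C y$. The projection $B+xB\to B/\C$ is a Lie homomorphism. By \eqref{image} it maps $\widetilde N\cap(B+xB)$ to an abelian ideal, so $\widetilde N\cap(B+xB)\subset\C+xB$ by (B1). If $\widetilde N$ contained some $z\in y+B+xB$, it would contain $[z,xu]\in u+xB$ for every $u\in B'$, which is impossible. Hence $\widetilde N=\C+xC$ for a subspace $C\subset B$ containing $1$.

Let $w\in K$ have the component $yu$, $u\in B$, in degree $-1$. For $v\in C$ the component of degree zero of $[w,xv]$ is $[yu,xv]$, and it must be a scalar. Taking $v=1$ gives $u\in\C$, and then $[yu,xv]=uv$. So $u=0$ unless $C=\C$.
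\end{proof}

Let $\fp_x$ be the normalizer of $\C x$ in $\fd$. It is spanned by $B,x$ in case (a) and by $B,xB,y,xy$ in case (b), together with $E$ if $A=\Po(m)$.

\begin{proposition}\label{norm}
Every pair defined by $\fp_x$ with $x\in L$ is nonlinear primitive, and $L_1=\C x$. It is irreducible if and only if we are in case (a) or $1\notin B'$. The socle of $\gr L$ is then $\fb\otimes\La(1)$ in case (a) and $\fb\otimes\La(2)$ in case (b).
\end{proposition}

\begin{proof}
We have $[x,L]\subset L_0$ because $(\ad x)^2=0$. Let $M\supset L_0$ be maximal. By Lemma \ref{up}, $x\in M_1$, so $x$ commutes with the last term $I$ of the filtration of $(L,M)$. Apply Lemma \ref{key} to $K=L_0+I$ and $N=I+\C x$. Since $y\in L_0$ in case (b), we get $I=\C x$, and thus $M=L_0$. If $x\in L_2$, then $\fb\subset[x,\fs]\subset L_1$ would be nilpotent. Hence $L_2=0$ and $L_1=\C x$.

In case (a), $L/L_0\simeq x\fb$ is irreducible by (B3). In case (b),
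\[
L/L_0\simeq y(B/\C)\oplus xy\,\fb .
\]
Here $y$ kills the first summand and maps $xyv$ to $yv$. An element $xu$ kills the second summand and maps $yv$ to $\pm xy[u,v]$. So $y\fb\oplus xy\fb$ is a submodule, and it is proper when $1\in B'$. If $1\notin B'$, then $B/\C=\fb$ is simple and the same formulas give irreducibility.

In the irreducible case $\gr L=\fg^{-1}\oplus\fg^0\oplus\C x$. The ideal generated by $\fg^{-1}$ is $\fg^{-1}\oplus\fk$, where $\fk=[x,\fg^{-1}]$. The map $\ad x:\fg^{-1}\to\fk$ is bijective by irreducibility, and $[x,\fk]=0$. So this ideal is $\fk\otimes\La(1)$. By \eqref{image}, $\fk\simeq\fb$ in case (a) and $\fk\simeq\fb\otimes\La(1)$ in case (b).
\end{proof}

\subsection{Special linear and queer superalgebras}

\begin{proposition}\label{linear}
For $\fs=\mf{psl}(m|k)\neq\mf{psl}(2|2)$ and $\fs=\mf{psq}(m)$, the nonlinear primitive pairs and the irreducible ones among them are given by rows 4 and 8.
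\end{proposition}

\begin{proof}
These pairs have the stated properties by Lemma \ref{depth} and Proposition \ref{norm}. Conversely, let $(L,L_0)$ be nonlinear primitive. If $I$ contains an acyclic element, Lemma \ref{key} with $K=L_0$ and $N=I$ puts the pair in row 8 or row 4.

Assume that it does not, and let $\widetilde I,\widetilde L_0\subset A$ be the preimages of $I,L_0$. An even element of $\widetilde I$ acts nilpotently on $\fs$, so it is the sum of a scalar and a nilpotent matrix. Let $N$ be the sum of $\widetilde I_\od$ and the space of even elements of $\widetilde I$ with ordinary trace zero. Then $\widetilde I=\C\oplus N$, and $N_\ev$ is the set of non-invertible elements of $\widetilde I_\ev$.

We claim that $N$ is an ideal of $\widetilde L_0$. Commutators of even matrices have trace zero. If $x\in N$ and $g\in\widetilde L_0$ are odd, then $[x,x]\in\C$, and $[x,g]$ is not invertible because $x$ is not acyclic. This proves the claim. By Engel's theorem $V^N$ is a nonzero proper $L_0$-stable subspace. For $Q(m)$ it is stable under the odd involution. So the pair is in row 4.
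\end{proof}

\subsection{The superalgebra $\mf{psl}(2|2)$}\label{psl22}
Let $X_1,X_2,Z$ be symplectic planes and give $X=X_1\otimes X_2$ the induced quadratic form. Then
\begin{gather*}
\fs=\mf{so}(X)\oplus(X\otimes Z),\qquad \fd=\fs\rtimes\mf{sl}(Z),\\
[v\otimes z,w\otimes z']=\langle z,z'\rangle\,{*}(v\wedge w),
\end{gather*}
where $*$ is the Hodge operator on $\La^2X=\mf{so}(X)$. For $v\ne0$, the space $*(v\wedge X)$ is the annihilator $\mf{so}(X)_v$ of $v$.

Let $z_1,z_2$ be a basis of $Z$, $\Pi\subset X$ an isotropic plane, $v\neq0$ an isotropic vector and $e$ a non-isotropic vector. Put
\begin{gather*}
\fm_1=X\otimes z_1,\qquad \fm_2=X\otimes z_1+\Pi\otimes Z,\qquad\fm_3=v^\perp\otimes Z,\\
\fm_4=X\otimes z_1+e\otimes Z,\qquad\fm_5=\Pi\otimes Z .
\end{gather*}
The sum $\fp_i$ of $\fm_i$ and its stabilizer in $\fd_\ev$ is a subalgebra.

\begin{proposition}\label{small}
The nonlinear primitive pairs with socle $\mf{psl}(2|2)$, and the irreducible ones among them, are given by row 9. They are parabolic except for $\fp_4$, where $\gr L$ has socle $\mf{sl}(2)\otimes\La(2)$.
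\end{proposition}

\begin{proof}
Let $(L,L_0)$ be nonlinear primitive and put $\fm=(L_0)_\od$. Since $\fs_\od$ generates $\fs$, we have $\fm\ne\fs_\od$.

\smallskip\noindent\emph{Case 1: $\fm\supset X\otimes z_1$ for some $z_1\neq0$.}
Then $\fm=X\otimes z_1+T\otimes Z$, where $T\neq X$ is stable under $\mf{so}(X)_w$ for all nonzero $w\in T$. If $T$ contains a non-isotropic $e$, the irreducibility of $e^\perp$ gives $T=\C e$. So either $\fm$ is one of $\fm_1,\fm_2,\fm_4$, or $T$ is an isotropic line. In the last case $(L_0)_\ev$ preserves $\C z_1$ and $T$, hence both isotropic planes through $T$. Then $L_0\subset\fp_2$.

\smallskip\noindent\emph{Case 2: Case 1 fails and $I_\od\neq0$.}
A nonzero $x\in I_\od$ has $[x,x]=0$, so $x=v\otimes z_1$ is decomposable. Then $L_0$ contains $\mf{so}(X)_v$ and $(v^\perp+\C v)\otimes z_1$, so $v$ is isotropic. If $\fm\subset v^\perp\otimes Z$, then $v^\perp$ is the least subspace $X'$ with $\fm\subset X'\otimes Z$. It is therefore $(L_0)_\ev$-stable, and $L_0\subset\fp_3$.

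Otherwise take a Witt basis $v,w_+,w_-,u$ of $X$ and decompose $\fm$ under $w_+\wedge w_-$. We find $t=u\otimes z+v\otimes z'\in\fm$ with $z\ne0$. For any such $t$, applying $v\wedge w_\pm$ gives $v^\perp\otimes z\subset\fm$. As Case 1 fails, $v\otimes z'\notin\fm$. Hence $\fm\cap(v\otimes Z)=\C x$, $z\in\C z_1$ and $z'\notin\C z_1$. Applying $v\wedge w_\mp$ gives also $\fm\cap(w_\pm\otimes Z)=\C w_\pm\otimes z_1$. So $\fm=v^\perp\otimes z_1+\C t$, and its decomposable tensors form $v^\perp\otimes z_1$. Thus $(L_0)_\ev$ preserves $\C v$ and $\C z_1$, and $L_0\subset\fp_2$ for $\Pi\ni v$.

\smallskip\noindent\emph{Case 3: Case 1 fails and $I$ is even.}
A nonzero $f\in I$ maps $\fs_\od$ into $\fm$ and kills $\fm$. So $f^2=0$ on $X_1\otimes X_2\otimes Z$, and $f$ lies in one of the three factors $\mf{sl}(2)$ of $\fd_\ev$. Then $\fm=\ker f=\operatorname{im}f$ is of the form $\fm_5$. If $L\ne\fd$, the solvable algebra $L/\fs$ preserves a line $\C z_1$, and $L_0\subset\fp_2$.

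\smallskip
For the converse let $h_1,h_2,h_3$ be coroots of $\mf{sl}(X_1),\mf{sl}(X_2),\mf{sl}(Z)$. For suitable choices, $\fp_1,\fp_2,\fp_3,\fp_5$ are the nonnegative parts of the gradings by $h_3$, $\frac12(h_1+h_3)$, $\frac12(h_1+h_2)$, $h_1$. Lemma \ref{depth} covers the first three. In the last grading $\fd^{-1}\simeq X_2\otimes Z$ is irreducible and generates $\fd^{-2}$, and $[\fd^1,\fd^{-2}]=\fd^{-1}$. So $\fp_5$ is maximal in $\fd$. The pair is reducible, and $0\neq\fd^2\subset L_1$.

For $\fp_4$ we have $x=e\otimes z_1\in L_1$ and $L/L_0\simeq(e\wedge e^\perp)\oplus(e^\perp\otimes z_2)$. Both summands are irreducible under $\mf{so}(e^\perp)$. The element $e\otimes z_2$ maps the first onto the second, and $e^\perp\otimes z_1$ maps the second onto the first. So the pair is irreducible.

Finally $(\fs\cap\fp_4)/\C x\simeq(\mf{sl}(2)\otimes\La(1))\rtimes\C\partial_\xi$ is semisimple, so $\fs\cap L_1=\C x$. As in Proposition \ref{norm}, $\fg^{-1}\oplus[x,\fg^{-1}]\simeq\mf{sl}(2)\otimes\La(2)$ is an ideal of $\gr\fs$. Being perfect, it is an ideal of $\gr L$, and hence its socle.
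\end{proof}

\subsection{Cartan superalgebras}\label{cartan}
In this subsection $\La=\La(m)$, $\omega=\xi_1\cdots\xi_m$ and $\fd\subset W(m)$. By Lemmas \ref{value} and \ref{straight}, a nonlinear primitive pair satisfies one of two conditions:
\begin{itemize}
\item[(C1)] $L_0$ preserves a coordinate ideal $J\ne0$ and acts admissibly on $\La/J$;
\item[(C2)] $L_0$ is admissible, and $I$ contains an odd field $x$ not vanishing at the origin.
\end{itemize}

\subsubsection{The series $W$, $S$ and $\widetilde S$}
For an even invertible $\rho\in\La$ put $S_\rho=\{X\mid\Div(\rho X)=0\}$. Then $S(m)=S_1$ and $\widetilde S(m)=S_{1+\omega}$. We have $\fd=\fs$ for these three series, except that $\der S(m)=S(m)+\C E$. Under a change of generators $\rho$ transforms as a Berezin density, and $\int\rho$ is invariant.

We normalize $\rho$ by a formal version of Moser's argument. For a monomial $u\ne\omega$ of positive even degree, choose $\xi_i$ not dividing $u$. The field $X=\xi_iu\,\partial_{\xi_i}$ preserves all the ideals $(\xi_1,\dots,\xi_r)$. The automorphism $\exp(tX)$ changes $\rho$ by $\pm t\rho(0)u$ plus terms of higher degree. We remove the monomials degree by degree and finally rescale $\xi_1$. \emph{Without moving these ideals}, $\rho$ becomes a constant if $\int\rho=0$, and a multiple of $1+\omega$ otherwise.

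\begin{proposition}\label{WS}
The nonlinear primitive pairs with socle $W(m)$, $S(m)$ or $\widetilde S(m)$ are given by rows 5 and 6, and all are irreducible. They are parabolic for $W(m)$ and $S(m)$. For $\widetilde S(m)$ one has $\gr L\simeq S(m)$.
\end{proposition}

\begin{proof}
In case (C1) choose generators with $J=(\xi_1,\dots,\xi_r)$, and then normalize $\rho$. This gives row 5.

In case (C2) we have $I\subset\fs$, since the linear parts of its even elements are nilpotent. By Lemma \ref{flow} we may assume $\La=\La'\otimes\La(\theta)$ and $x=\partial_\theta$. If $\fs=S_\rho$, then $\partial_\theta\rho=0$. So $\rho\in\La'$ and $\int\rho=0$, which excludes $\widetilde S(m)$.

Put $\fs'=\fs\cap\der(\La')$. It is isomorphic to $W(m-1)$, $S(m-1)$ or $\widetilde S(m-1)$, and it is simple in our range of $m$. For $X\in\fs'$ we have $\theta X\in\fs$, so $X=[x,\theta X]\in L_0$. Now $I$ lies in the centralizer $\fs'\ltimes\La'\partial_\theta$ of $x$ in $\fs$, and it projects to an abelian ideal of $\fs'$. Thus $I\subset\La'\partial_\theta$, and $L_0$ normalizes $\La I=\La\partial_\theta$. Multiplying $\theta$ by a unit of $\La'$ makes $\rho=1$ and does not change $\La\partial_\theta$. This gives row 6.

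For the converse, grade $\La$ by giving degree $1$ to $\xi_1,\dots,\xi_r$ in row 5, and degree $-1$ to $\xi_1$ in row 6. The other generators have degree $0$. Lemma \ref{depth} settles $W(m)$ and $S(m)$. In row 5 the element $\omega$ has positive degree and $\widetilde S(m)=(1-\omega)S(m)$. So the filtration induced on $\widetilde S(m)$ has associated graded algebra $S(m)$, with a grading of depth one. Hence the pair is nonlinear and irreducible.
\end{proof}

\subsubsection{The series $H$}
For $m=a+2b+c$ take generators
\[
\eta_1,\dots,\eta_a,\quad p_1,\dots,p_b,\quad q_1,\dots,q_b,\quad\zeta_1,\dots,\zeta_c
\]
of $\Po(m)$ whose only nonzero brackets are $[\eta_i,\eta_i]=[p_i,q_i]=[\zeta_i,\zeta_i]=1$. Let $J_{b,c}=(p,\zeta)$ be the ideal generated by all $p_i$ and $\zeta_j$. The field $[f,\cdot\,]$ preserves $J_{b,c}$ exactly when all $\partial_{q_i}f$ and $\partial_{\zeta_j}f$ lie in $J_{b,c}$. So the stabilizer of $J_{b,c}$ in $\fd$ is
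\begin{equation}\label{pbc}
\fp_{b,c}=\big(\La(\eta)+(p)+(\zeta)^2\big)/\C+\C E .
\end{equation}
We need an odd version of the Darboux normal form for submanifolds of constant rank.

\begin{lemma}\label{darboux}
If a subalgebra $K\subset\fd$ preserves a coordinate ideal $J$ and acts admissibly on $\La/J$, then an automorphism of $\Po(m)$ maps $J$ to some $J_{b,c}$.
\end{lemma}

\begin{proof}
Apply \eqref{unit} and Lemma \ref{split}(a) to elements of $J$ as long as possible. We obtain $\zeta_1,\dots,\zeta_c\in J$, with centralizer $B$. The coordinate ideal $J_B=J\cap B$ of $B$ has odd generators $f_1,\dots,f_b$ with $[f_i,f_j](0)=0$.

Let $G$ be the matrix of brackets of the generators $\zeta_i,f_j$ of $J$. Its entries are even. A homogeneous $w\in K$ acts on these generators by a matrix $C$ over $\La$, and it preserves the bracket up to a constant factor. Hence
\[
wG\equiv CG+GC^t+\mu G\pmod J,\qquad\mu\in\C .
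\]
So the minors of $G$ of size $c+1$ generate a $K$-stable ideal of $\La/J$. This ideal is generated by the $[f_i,f_j]$, and it is zero by Lemma \ref{value}. Thus $[J_B,J_B]\subset J_B$.

If $b>0$, take $f=f_1$ and an odd $g\in B$ with $[f,g](0)=1$. Suppose that $h=[f,f]\in J_B$ is nonzero, of order $d\geq2$. Then $f-\frac12gh\in J_B$ has the same linear part as $f$. Its bracket with itself is $h-[f,g]h+\frac14[gh,gh]$, which has order at least $d+2$. After finitely many steps we reach an acyclic $p_1\in J_B$ with $[p_1,p_1]=0$.

By Lemma \ref{split}(b), $B=\La(p_1,q_1)\otimes B_1$. The ideal $J_B$ is stable under $[p_1,\cdot\,]=\partial_{q_1}$, so it is generated by $p_1$ and $J_B\cap B_1$. The latter is closed under the bracket. It is a coordinate ideal of $B_1$, because the quotient is $(B/J_B)/(q_1)$. We continue by induction on $b$, and at the end choose the $\eta_i$ by \eqref{unit}.
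\end{proof}

In the next statement $H(3)=\mf{sl}(2)\otimes\La(1)$ and $H(4)=\mf{psl}(2|2)$. Then $H(k)$ is the only minimal ideal of $\Po(k)/\C$ for every $k\ge3$.

\begin{proposition}\label{ham}
The nonlinear primitive pairs with socle $H(m)$, and the irreducible ones among them, are given by rows 7 and 8. An irreducible pair in row 7 is parabolic if $a=0$ or $(b,c)=(1,0)$. Otherwise $\gr L$ has socle $H(m-a)\otimes\La(a)$.
\end{proposition}

\begin{proof}
(\emph{Completeness})
In case (C2), $x$ is given by an odd function with nonzero linear part and $[x,x]\in\C$. It is therefore acyclic. The admissible algebra $L_0$ cannot preserve the ideal $(x)$, so Lemma \ref{key} gives $I=\C x$. This is row 8.

In case (C1), Lemma \ref{darboux} gives $L_0\subset\fp_{b,c}$. By \eqref{pbc}, after renaming generators,
\[
\fp_{b,2}\subset\fp_{b+1,0},\qquad\fp_{b,1}\subset\fp_{b,0}\ \ (b>0),\qquad\fp_{0,1}\subset\fp_{\zeta_1}.
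\]
For the first inclusion take $p_{b+1}$ isotropic in $\langle\zeta_1,\zeta_2\rangle$. So the pair is in row 7 or row 8.

\smallskip
Row 8 is settled by Proposition \ref{norm}. The cases $(b,c)=(0,m)$, $(m/2,0)$, $(1,0)$ fall under Lemma \ref{depth}. The gradings are given respectively by $\deg\zeta_i=1$, by $\deg p_i=1$, and by $\deg p_1=-\deg q_1=1$, the other generators having degree $0$. Consider any other pair in row 7. By \eqref{pbc}, $L_1$ contains $\zeta_1\zeta_2\zeta_3$ if $c\ge3$, and it contains $p_1p_2$ if $c=0$.

\smallskip\noindent(\emph{The case $bc\ne0$})
The image of $J=J_{b,c}$ in $L/L_0$ is a nonzero proper submodule, so the pair is reducible. Let $M\supset L_0$ be maximal. By Lemma \ref{up}, $M_1$ contains $\zeta_1\zeta_2\zeta_3$, which is not acyclic. By Proposition \ref{norm}, $M$ is not in row 8. So it is the stabilizer of a coordinate ideal $J'\ne0$.

Since $L_0$ contains all $\partial_{\eta_i}$ and $\partial_{q_i}$, Lemma \ref{value} applied to $\La/J$ gives $J'\subset J$. The linear parts of $J'$ form a nonzero subspace $T\subset\langle p,\zeta\rangle$ stable under all $p_iq_j$, $p_i\zeta_j$ and $\zeta_i\zeta_j$. Hence $T=\langle p\rangle$ or $T=\langle p,\zeta\rangle$.

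If $T=\langle p\rangle$, then $J'\subset(p)+(\La^+)^3$. But $q_1\zeta_1\zeta_2\in L_0$ sends an odd element of $J'$ with linear part $p_1$ to $\pm\zeta_1\zeta_2$ plus terms of degree at least $4$, a contradiction. So $T=\langle p,\zeta\rangle$, $J'=J$ and $M=L_0$.

\smallskip\noindent(\emph{The case $bc=0$})
Here $L/L_0$ is $\La(\eta)\otimes\langle\zeta\rangle$ or $\La(\eta)\otimes(\La(q)/\C)$. Applying the $\partial_{\eta_i}$ and $\partial_{q_i}$, we see that a nonzero submodule meets $\langle\zeta\rangle$, respectively $\langle q\rangle$. Applying the elements $f(\eta)\zeta_i\zeta_j$, respectively $f(\eta,q)p_i$, of $L_0$ then produces the whole module. So the pair is irreducible.

To find $\gr L$, put $k=m-a\ge3$ and give degree $0$ to $\La(\eta)$ and $E$. Let $f\in\La(\eta)$ and let $u$ be a nonconstant monomial in the other $k$ generators. Give $fu$ the degree $\deg_\zeta u-2$ if $b=0$, and $\deg_pu-1$ if $c=0$. In
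\[
[fu,gv]=\pm fg[u,v]\pm[f,g]uv,
\]
the last term and the contribution of the constant term of $[u,v]$ have degree greater than $\deg fu+\deg gv$. So the degrees define a filtration of $\fd$ with zeroth term $\fp_{b,c}$, and
\[
\gr\fd=\big((\Po(k)/\C)\otimes\La(\eta)\big)\rtimes\big(\Po(a)/\C+\C E\big).
\]
No nonzero element of nonnegative degree centralizes $\fg^{-1}$, so this filtration induces \eqref{filt} on $L$. As $a>0$, the algebra $\gr L$ contains $\Po(k)/\C$ and $H(k)\otimes\La(\eta)$. The latter is therefore the ideal generated by $\fg^{-1}$.
\end{proof}

\subsection{The classification}
Propositions \ref{exc}, \ref{forms}, \ref{linear}, \ref{small}, \ref{WS} and \ref{ham} cover all simple Lie superalgebras. Together with Proposition \ref{norm} they give the first main result.

\begin{theorem}\label{simple}
The nonlinear primitive pairs with a simple socle, and the irreducible ones among them, are those of Table \ref{list}. An irreducible pair is a nontrivial filtered deformation of $\gr L$ if and only if it appears in Table \ref{deform}.
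\end{theorem}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$\fs$ & $\fp$ & socle of $\gr L$\\
\hline\hline
$\mf{psl}(2|2)$ & $\fp_4$ & $\mf{sl}(2)\otimes\La(2)$\\
\hline
$\mf{psl}(m|m)$ & $\fp_x$, $[x,x]\ne0$ & $\mf{psq}(m)\otimes\La(1)$\\
$m\ge3$ & $\fp_x$, $[x,x]=0$, $B=M(k|m-k)$, $2k\neq m$ & $\mf{sl}(k|m-k)\otimes\La(2)$\\
\hline
$\mf{psq}(m)$ & $\fp_x$, $[x,x]\neq0$, $B=M(k|m-k)$ & $\mf{psl}(k|m-k)\otimes\La(1)$\\
\hline
$\widetilde S(m)$ & row 5, $1\le r\le m$ & $S(m)$\\
\hline
 & $\fp_x$, $[x,x]\ne0$ & $H(m-1)\otimes\La(1)$\\
$H(m)$ & $\fp_{0,c}$, $3\le c<m$ & $H(c)\otimes\La(m-c)$\\
 & $\fp_{b,0}$, $4\le2b<m$ & $H(2b)\otimes\La(m-2b)$\\
\hline
\end{tabular}
\medskip
\caption{Nontrivial filtered deformations with a simple socle.}\label{deform}
\end{table}

Indeed, in Table \ref{deform} the socles of $L$ and $\gr L$ are not isomorphic, while all other irreducible pairs come from Lemma \ref{depth}. For the simple superalgebras absent from this table, each $\fp$ was exhibited as the nonnegative part of a grading, and $L$ is $\fs$ or $\fd$. Corollary \ref{cor} follows by \S\ref{prelim}.

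The proofs also show that $L_1\cap\fs\ne0$, except in row 8 when $x\notin\fs$. This exception requires $L=\mf{pq}(m)$.

\section{The general case}\label{sec4}
We return to $S=\fs\otimes\La$ with $\La=\La(n)$, $n>0$. Let $L$ be an admissible subalgebra of $\der(S)$ containing $S$.

\begin{lemma}\label{module}
Let $K\subset L$ be a subalgebra with $K+S=L$, and let $T\subset S$ be a $K$-stable subalgebra with $T(0)=\fs$. If $T$ contains a nonzero $\La$-submodule of $S$, then $T=S$.
\end{lemma}

\begin{proof}
Let $T'$ be the largest $\La$-submodule contained in $T$. The Leibniz rule shows that $T'+[K,T']$ is a $\La$-submodule, so $T'$ is $K$-stable. By Nakayama's lemma $S=\La T$, and hence $[S,T']=[T,T']$. This is a $\La$-submodule contained in $T$, so it lies in $T'$. Thus $T'$ is a nonzero ideal of $L$, and $T'=S$ by Theorem \ref{kac}.
\end{proof}

\begin{theorem}\label{general}
The nonlinear primitive pairs with socle $S$ are, up to isomorphism, the pairs of types (I) and (II) of Theorem \ref{main}. In type (I) one has $L_1=L\cap(\fa_1\otimes\La)$, and the pair is irreducible if and only if $(\fa,\fa_0)$ is. In type (II) the pair is irreducible.
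\end{theorem}

\begin{proof}
Let $(L,L_0)$ be nonlinear primitive. Put $S_0=S\cap L_0$, which contains $[L_1,S]\neq0$. Put $\fa_0=L_0(0)$ and $\fa=L(0)=\fs+\fa_0$. There are two cases.

\smallskip\noindent\emph{Case (I): $\fs\not\subset\fa_0$.}
By Lemma \ref{straight} we may assume $L_0\subset(\fa_0\otimes\La)\rtimes W$. Let $\mf c$ be a proper subalgebra of $\fa$ containing $\fa_0$. It does not contain $\fs$, so maximality gives
\[
L_0=L\cap\big((\mf c\otimes\La)\rtimes W\big).
\]
Hence $\mf c\cap\fs\subset L_0(0)=\fa_0$, and so $\mf c=\fa_0$. Thus $(\fa,\fa_0)$ is primitive and $L_0$ has the stated form.

We have $L/L_0\simeq(\fa/\fa_0)\otimes\La$. The kernel of $(\fa_0\otimes\La)\rtimes W$ on this module is $\fa_1\otimes\La$, as one sees by acting first on $(\fa/\fa_0)\otimes1$. Therefore $L_1=L\cap(\fa_1\otimes\La)$. In particular $\fa_1\ne0$.

\smallskip\noindent\emph{Case (II): $\fs\subset\fa_0$.}
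The space $S_0(0)$ is $\fa_0$-stable, and it is nonzero by Lemma \ref{value}. So $S_0(0)=\fs$. By Lemma \ref{module}, $S_0$ contains no nonzero $\La$-submodule.

If $z\in L_1$ and $\pi(z)=0$, then $[z,S]$ is a $\La$-submodule of $S_0$, so $z=0$. Thus $\pi$ is injective on $L_1$, and $[L_1,S_0]\subset L_1\cap S=0$.

By Lemma \ref{value} applied to the ideal $\pi(L_1)$ of $\pi(L_0)$, there is an odd $x\in L_1$ with $\pi(x)(0)\ne0$. As an operator on $S$ it satisfies
\[
\operatorname{im}x\subset S_0\subset\ker x .
\]
In particular $[x,x]=0$. By Lemma \ref{flow} we may assume $x=\partial_\theta$, and then $S_0=\fs\otimes\La(n-1)$.

A derivation of $S$ preserving $S_0$ maps $\fs\otimes1$ into $S_0$. So its first component lies in $\fd\otimes\La(n-1)$, and its $W$-component preserves $\La(n-1)$. Hence $L_0\subset\fq$, and $L_0=L\cap\fq$ by maximality.

\smallskip
Conversely, take a pair of type (I) or (II). Then $L=S+L_0$, so $L_0$ is admissible. It does not contain $S$, so it contains no nonzero ideal. The pair is nonlinear: in type (I) by the computation of $L_1$ above, and in type (II) because $\partial_\theta\in L_1$. In type (I) put $\fs_0=\fs\cap\fa_0$, which contains $[\fa_1,\fs]\ne0$.

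\smallskip\noindent(\emph{Maximality in type (I)})
Let $K$ be a subalgebra strictly containing $L_0$, and put $T=K\cap S$. Then $T/S_0$ is a nonzero submodule of $(\fs/\fs_0)\otimes\La$. By Lemma \ref{value}, $T(0)$ strictly contains $\fs_0$. It is an $\fa_0$-stable subalgebra of $\fs$, so it equals $\fs$ by the maximality of $\fa_0$. As $T\supset\fs_0\otimes\La$, Lemma \ref{module} gives $T=S$ and $K=L$.

\smallskip\noindent(\emph{Irreducibility})
In type (I) put $M=\fs/\fs_0$. An $\fa_0$-submodule $M'\subset M$ gives a submodule $M'\otimes\La$ of $L/L_0$, so the irreducibility of $M$ is necessary.

Suppose that $M$ is irreducible. Then $\fs_0M=M$, because $\fs_0$ is not an ideal of $\fs$. A nonzero submodule $N\subset M\otimes\La$ has $N(0)=M$ by Lemma \ref{value}. The subspace $(\fs_0\otimes\La)N$ of $N$ is a $\La$-submodule, with value $\fs_0M=M$ at the origin. By Nakayama's lemma it is all of $M\otimes\La$.

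In type (II), $L/L_0\simeq\theta\,(\fs\otimes\La(n-1))$. The algebra $L_0$ acts on it through an admissible subalgebra of $(\mf{gl}(\fs)\otimes\La(n-1))\rtimes W(n-1)$ containing $\fs\otimes\La(n-1)$. The preceding argument applies with $M=\fs_0=\fs$ and with $\La(n-1)$ in place of $\La$. So the pair is irreducible, and hence primitive.
\end{proof}

In type (I) the algebra $L$ contains $(\fa_1\cap\fs)\otimes\La$. By the last remark of Section \ref{sec3}, this is nonzero unless $\fa=\mf{pq}(m)$. This completes the proof of Theorem \ref{main}.

\medskip
The two types extend the two types of gradings in \cite[Thm.~4.2]{AS}. Here the fibre $(\fa,\fa_0)$ runs through all of Table \ref{list}, and $L/S$ need not be graded. As in \cite{AS}, the admissible algebra $L/S$ remains a parameter. This is unavoidable: every admissible subalgebra of $W(n)$ occurs in type (I), and classifying these up to conjugacy is a wild problem \cite{LS}. Real forms, and primitive pairs with a faithful isotropy representation, are not treated in this paper.

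\end{document}
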